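\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{pr}{Problem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{defn*}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}\,}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\conv}{\operatorname{conv}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\lcx}{\leqslant_{\mathrm{cx}}}
\numberwithin{equation}{section}

\begin{document}

\title[Bernstein type operators preserving convexity]{Bernstein type operators preserving convexity exist exactly on simplices}
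\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bernstein polynomials preserve convexity on an interval, but not on a triangle. We prove that every simplex nevertheless carries positive operators of finite rank which reproduce affine functions, preserve convexity and converge to the identity, and that no other convex body does. Their basis functions can be chosen rational. In dimension at least two they cannot be polynomials, and on the uniform grid the best rate of convergence is logarithmic. We also treat the question behind Ra\c{s}a's inequality. In several variables this inequality holds only for the identity operator, yet non-degenerate Bernstein--Schnabl operators preserving convexity exist, again exactly on simplices.
\end{abstract}

\subjclass[2020]{Primary: 41A36; Secondary: 41A29, 41A63, 26B25, 52A20, 60E15}
\keywords{Bernstein polynomials, Bernstein--Schnabl operators, convex functions, stochastic ordering, shape preserving approximation, simplex}
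\maketitle

\section{Introduction}

The Bernstein operators on $[0,1]$ are positive and of finite rank, reproduce affine functions, converge to the identity and preserve convexity. On a triangle the last property is lost, as the function $|x_1-x_2|$ shows (\cite[p.~468]{Sau}).

Ra\c{s}a's inequality for Bernstein polynomials, proved by Mrowiec, Rajba and W\k{a}sowicz~\cite{MRW} (see \cite{Abel,KR} for shorter proofs), was posed in order to obtain further convexity preserving operators, of Bernstein--Schnabl type. That theory is set on arbitrary convex compact sets~\cite{ACLR}. As far as we know, however, the following questions were unanswered even for a triangle.

\begin{pr}
Let $K\subset\R^d$ be a convex body, $d\ge2$. Is there a sequence of operators on $\CC(K)$ with all the properties listed above? Is there a non-trivial sequence of Bernstein--Schnabl operators preserving convexity?
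\end{pr}

We answer the first question for every $K$, and determine the bodies on which the second has a non-degenerate solution.

We need some notation. A positive linear operator $L$ on $\CC(K)$ which fixes all affine functions has the form $Lf(x)=\int f\dd\mu_x$, where $\mu_x$ is a probability measure with barycentre $x$. The measure $\mu_x$ is concentrated on every exposed face containing $x$, and $\mu_x=\delta_x$ if $x$ is an extreme point. We call $L$ \emph{admissible} if, in addition, it maps convex functions to convex functions. In terms of the convex stochastic ordering this means that
\[
\mu_{(x+y)/2}\lcx\tfrac12(\mu_x+\mu_y)\,,\quad x,y\in K\,.
\]
The quality of approximation is measured by
\[
V(L)=\max_{x\in K}\int\|y-x\|^2\dd\mu_x(y)=\|Lq-q\|_\infty\,,\quad\text{where }q(x)=\|x\|^2 .
\]
Indeed, $\|Lf-f\|_\infty\le2\omega\bigl(f,\sqrt{V(L)}\bigr)$ for all $f\in\CC(K)$, where $\omega$ is the modulus of continuity. Our main result is the following.

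\begin{thm}\label{th:main}
For a convex body $K\subset\R^d$ the following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $K$ is a simplex;
\item there are admissible operators $L_n$ of finite rank such that $L_nf\to f$ uniformly for every $f\in\CC(K)$.
\end{enumerate}
If $K$ is a simplex, then for every $N\ge d+1$ there is an admissible operator
\[
Lf=\sum_{k=1}^Nf(p_k)\,\varphi_k\qquad\text{with}\qquad V(L)\le CN^{-c},
\]
where $p_k\in K$ and the functions $\varphi_k\ge0$ are continuous on $K$ and rational in its interior. The constants $c,C>0$ depend only on $K$.
\end{thm}

These operators cannot resemble the classical ones too closely. Let $\Delta\subset\R^{d+1}$ be the standard simplex with vertices $e_1,\dots,e_{d+1}$, and put $\Pi f(x)=\sum_ix_if(e_i)$.

\begin{thm}\label{th:grid}
Let $d\ge2$.
\begin{enumerate}[\upshape(i)]
\item Let $V_n$ be the infimum of $V(L)$ over the admissible operators on $\CC(\Delta)$ whose measures $\mu_x$ are concentrated on the Bernstein nodes $\Delta\cap\frac1n\Z^{d+1}$. There are $c,C>0$, depending only on $d$, such that
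\[
\frac{c}{(\log n)^2}\le V_n\le\frac{C}{(\log n)^{c}}\,,\quad n\ge2\,.
\]
\item The only admissible operator with range in $\CC^1(\Delta)$ is $\Pi$.
\end{enumerate}
\end{thm}

For comparison, if $d=1$, then piecewise linear interpolation gives $V_n=O(n^{-2})$. We do not determine the optimal exponents in Theorems~\ref{th:main} and~\ref{th:grid}.

Next, let $T$ be a positive operator on $\CC(K)$ fixing affine functions, with measures~$\mu_x$. Its \emph{Bernstein--Schnabl operators} are
\[
B_nf(x)=\E f\Bigl(\frac{X_1+\dots+X_n}{n}\Bigr)\,,\quad\text{where $X_1,\dots,X_n\sim\mu_x$ are independent}.
\]
The known criterion (\cite[Section~3.4]{ACLR}, \cite[Section~5]{ACLR2}; see \cite{ALR} for the interval) says that all $B_n$ preserve convexity if $T$ does and
\begin{equation}\label{eq:Rasa}
\iint f\Bigl(\frac{y+z}2\Bigr)\dd(\mu_x-\mu_{x'})(y)\dd(\mu_x-\mu_{x'})(z)\ge0
\end{equation}
for all convex $f\in\CC(K)$ and $x,x'\in K$. When $T$ is a Bernstein operator on $[0,1]$, this is Ra\c{s}a's inequality.

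\begin{thm}\label{th:BS}
Let $K\subset\R^d$ be a convex body, $d\ge2$.
\begin{enumerate}[\upshape(i)]
\item Condition~\eqref{eq:Rasa} holds only if $T$ is the identity.
\item If $T$ has finite rank, then only finitely many $B_n$ preserve convexity.
\item An operator $T$ such that all $B_n$ preserve convexity and $\mu_x\ne\delta_x$ for every non-extreme point $x$ exists if and only if $K$ is a simplex.
\end{enumerate}
\end{thm}

Earlier multivariate results give up one of the requirements of Theorem~\ref{th:main}. Bernstein polynomials on a simplex are convex when the B\'ezier net is convex~\cite{CD,DM}, and they preserve the weaker property of axial convexity~\cite{Sau}. Convex interpolation of scattered data is non-linear (see e.g.~\cite{CF}). Dual quantization~\cite{PW} reproduces affine functions, but in general does not preserve the convex ordering for $d\ge2$ (see~\cite{ACJ}). Convex polynomial approximation goes back to Shvedov~\cite{Shv}. Recently Bondarenko, Prymak and Shevchuk~\cite{BPS} constructed positive polynomial operators on a ball which preserve convexity and constants, but these do not fix affine functions.

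Positivity together with the reproduction of affine functions forces an operator to respect every face, and this is where the difficulty lies. We argue by induction on the dimension. An operator on a facet is joined to the identity across a large number of dyadic layers, so slowly that the loss of convexity can be repaired by a small correction. Restoring convexity by a correction is a classical device (cf.~\cite{Shv,BPS}), and the relation $\preceq$ used below comes from the theory of delta-convex functions~\cite{VZ}.

The construction is carried out in Section~\ref{sec2}. Section~\ref{sec3} gives the existence part of Theorem~\ref{th:main} and proves Theorem~\ref{th:grid}. In Section~\ref{sec4} we exclude all other convex bodies. Section~\ref{sec5} contains the proof of Theorem~\ref{th:BS}.

\section{Preservation of concavity --- the case of an orthant}\label{sec2}

We work on $\R_+^m=[0,\infty)^m$, with interior $\Omega$. Vectors are compared coordinatewise, $|x|=\sum_ix_i$, and \emph{homogeneous} means positively homogeneous of degree one. A continuous homogeneous function is called \emph{rational} if on $\Omega$ it is a rational function without poles. The letter $C$ denotes constants depending only on~$m$. Dots denote derivatives along an arbitrary affinely parametrized line.

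Let $\UU$ be the cone of continuous, non-negative, concave, homogeneous functions on $\R_+^m$. Its elements are superadditive, hence non-decreasing. Therefore $u\circ\Phi\in\UU$ if $u$ and the components of $\Phi$ belong to $\UU$. A non-negative concave homogeneous function on $\Omega$ extends uniquely to an element of $\UU$ (\cite[Theorem~10.3]{Roc}), so it suffices to define and estimate our functions on $\Omega$. We write
\[
f\preceq g\quad\text{if}\quad g+f\in\UU\ \text{ and }\ g-f\in\UU\,.
\]
For smooth homogeneous functions this means that $|f|\le g$ and $|\ddot f|\le-\ddot g$. The relation is preserved by sums and by composition with maps $\Phi$ as above. Finally, $\UU_1$ is the set of $u\in\UU$ such that $u(x+z)\le u(x)+|z|$ for all $x,z\in\R_+^m$.

\begin{defn*}
A \emph{scheme of size} $\Lambda$ is an operator
\[
Wu=u\circ\Phi+\sum_{k=1}^Nu(p_k)\,\varphi_k
\]
on continuous homogeneous functions, where $p_k\in\R_+^m\setminus\{0\}$, the $\varphi_k\ge0$ are rational, the components of $\Phi$ are rational elements of $\UU$, and:
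\begin{enumerate}[\upshape(S1)]
\item $W\UU\subset\UU$ and $\Phi(x)+\sum_k\varphi_k(x)p_k\le x$;
\item $\varphi_k\preceq\psi_k$ for some rational $\psi_k$ with $\psi_k(x)p_k\le\Lambda x$;
\item $N\le\Lambda$, and the ratio of any two non-zero coordinates of $p_k$ is at most $e^\Lambda$;
\item either $\Phi=0$ (a \emph{discrete scheme}), or, for a non-empty set $J\subset\{1,\dots,m\}$ (a \emph{$J$-scheme}),
\[
e^{-\Lambda}\min_{j\in J\cup\{i\}}x_j\le\Phi_i(x)\le e^{\Lambda}\min_{j\in J}x_j\,,\quad i=1,\dots,m\,.
\]
\end{enumerate}
The scheme has \emph{error} $\eps$ if $Wu(x)\ge u(x)-\eps|x|$ for all $u\in\UU_1$ and $x\in\R_+^m$.
\end{defn*}

\begin{rem}\label{rem:norm}
For $u\in\UU$, conditions (S1) and (S2) give $Wu\le u$ and $u(p_k)\psi_k\le\Lambda u$. Conversely, the inequality in (S1) is $Wu\le u$ for the coordinate functions. If this inequality holds only with $(1+\eta)x$ on the right, $0\le\eta\le1$, then $W/(1+\eta)$ is a scheme; the size grows by at most $1$ and the error by at most $\eta$.
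\end{rem}

\begin{thm}\label{th:scheme}
For every $m$ there is $A>0$ such that for each $\eps\in(0,\frac12]$ there exists a discrete scheme on $\R_+^m$ of error $\eps$ and size $\eps^{-A}$.
\end{thm}

The proof consists of three propositions. Since the size may always be increased, we assume in them that $\Lambda\ge1/\eps$ is an integer, large in terms of $m$.

\begin{prop}\label{prop:facet}
Let $m\ge2$. If there is a discrete scheme on $\R_+^{m-1}$ of size $\Lambda$ and error $\eps$, then there is an $\{m\}$-scheme on $\R_+^m$ of size $C\Lambda^6$ and error $C\eps$.
\end{prop}

\begin{proof}
Let $W'v=\sum_kv(p_k)\varphi_k$ be the given scheme, rescaled so that the largest coordinate of each $p_k$ is $1$. Points of $\R_+^m$ are written as $(x,t)$ with $x\in\R_+^{m-1}$. Put
\[
\lambda_k(x)=\min_{i:\,p_{k,i}>0}\frac{x_i}{p_{k,i}}\,,\qquad\kappa_k(x)=\min_{i:\,p_{k,i}>0}x_i\,.
\]
Then $\kappa_k\le\lambda_k\le e^\Lambda\kappa_k$ and $\lambda_k(x)\le|x|$. In Steps 1--3 we drop the index $k$.

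\smallskip
\emph{Step 1. A better majorant.} We claim that $\psi$ can be chosen so that, with $\rho=\varphi/\psi\in[0,1]$,
\begin{equation}\label{eq:psi}
\lambda\le\psi\le8\Lambda\lambda\,,\qquad|\ddot\varphi|\le-\ddot\psi\,,\qquad\psi\dot\rho^2\le-\ddot\psi\,.
\end{equation}
Adding the concave function $m\bigl(\sum_ip_i/x_i\bigr)^{-1}$ to the majorant from (S2), we get a rational $\chi$ with $\varphi\preceq\chi$ and $\lambda\le\chi\le2\Lambda\lambda$. Let $\tau=\varphi/\chi\in[0,1]$ and $\psi=4\chi-\varphi^2/\chi$. Since $\ddot\chi\le\min\{\ddot\varphi,0\}$, the second derivative of $\varphi^2/\chi$ equals
\[
2\chi\dot\tau^2+2\tau\ddot\varphi-\tau^2\ddot\chi\ge2\chi\dot\tau^2+\ddot\chi\,.
\]
Hence $-\ddot\psi\ge-3\ddot\chi+2\chi\dot\tau^2$. Moreover, $3\chi\le\psi\le4\chi$ and $\rho=\tau/(4-\tau^2)$, so $|\dot\rho|\le\frac59|\dot\tau|$. This proves~\eqref{eq:psi}.

\smallskip
\emph{Step 2. A slow transition from $0$ to $1$.} Set $\theta=\Lambda^{-3}$, $M=600\Lambda^6$, and for $r>0$
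\[
b_j(r)=\frac r{r+2^{-j}}\quad(j=1,\dots,M)\,,\qquad\gamma=\sum_{j=1}^Mb_j^2(1-b_j)\,.
\]
Then $b_1\le\dots\le b_M$, $rb_j'=b_j(1-b_j)$ and $r^2b_j''=-2b_j^2(1-b_j)$. Define
\begin{equation}\label{eq:a}
a=\frac1M\sum_{j=1}^M\bigl(b_j-2^{j-M}b_M\bigr)=\frac1M\sum_{j=1}^M\bigl(1-2^{j-M}\bigr)b_jb_M\,.
\end{equation}
The function $a$ is increasing and $0\le a\le b_M\le1$. We have
\begin{equation}\label{eq:a2}
0\le ra'\le\frac1M\min\{16b_M^2,\,64\gamma\}\,,\qquad-\frac{2\gamma}M\le r^2a''\le\frac4Mb_M^2(1-b_M)\,.
\end{equation}
The bounds for $a''$ follow from the first formula in~\eqref{eq:a}. The second formula gives $ra'\le2b_M\beta/M$, where
\[
\beta=\sum_jb_j(1-b_j)\le\sum_j\min\bigl\{2^jr,(2^jr)^{-1}\bigr\}\le\min\{4,\,2^{M+1}r\}\,.
\]
If $r\le2^{-M}$, then $\beta\le4b_M$ and $b_M^2\le2\gamma$. If $r\ge2^{-M}$, then $b_M\ge\frac12$, so $\beta\le8b_M$. In this case either $r\le\frac12$, some $b_j$ lies in $[\frac12,\frac23]$ and $\gamma\ge\frac18$, or all $b_j\ge\frac12$ and $\beta\le2\gamma$. Thus always $b_M\beta\le\min\{8b_M^2,32\gamma\}$, and~\eqref{eq:a2} follows.

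\smallskip
\emph{Step 3. The basic estimate.} From now on $r=t/\psi(x)$. Put
\[
c=\varphi\,a(r)\,,\qquad s=\theta\psi\Bigl(b_M(r)+\frac1M\sum_jb_j(r)\Bigr)\,,\qquad a^*=a\bigl(e^{-3\Lambda}t/\kappa\bigr)\,.
\]
The function $s$ will serve as the correction. We shall prove that
\begin{equation}\label{eq:key}
s\in\UU\,,\qquad\ddot c-a^*\ddot\varphi\le-\ddot s\,,\qquad\varphi-c\preceq3\psi+34s/\theta\le71\psi\,.
\end{equation}
Let $\sigma=\dot r/r$, $\Sigma=\psi\sigma^2$ and $\Gamma=-\ddot\psi\ge0$. Differentiating $t=r\psi$ twice gives $\psi\ddot r=-r(2\sigma\dot\psi+\ddot\psi)$. Consequently
\begin{equation}\label{eq:cdd}
\ddot c=a\ddot\varphi+\rho\,r^2a''\,\Sigma+2ra'\,\sigma\psi\dot\rho+\rho\,ra'\,\Gamma\,,
\end{equation}
where $|\sigma\psi\dot\rho|\le\sqrt{\Sigma\Gamma}$ by~\eqref{eq:psi}. The same formula with $\psi,b_j$ in place of $\varphi,a$ shows that the second derivative of $\psi b_j(r)$ is $-2b_j^2(1-b_j)\Sigma-b_j^2\Gamma$. Hence
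\begin{equation}\label{eq:sdd}
-\ddot s\ge\theta\Bigl(\frac{2\gamma}M+2b_M^2(1-b_M)\Bigr)\Sigma+\theta b_M^2\Gamma\ge0\,.
\end{equation}
As $\kappa\le\psi\le e^{3\Lambda}\kappa$, the argument of $a^*$ lies in $[e^{-3\Lambda}r,r]$. By~\eqref{eq:a2} and the monotonicity of $b_M$ we get $0\le a(r)-a^*\le48\Lambda b_M^2/M$. Now \eqref{eq:cdd}, \eqref{eq:a2} and the inequality $2\sqrt{\Sigma\Gamma}\le\frac\theta{32}\Sigma+\frac{32}\theta\Gamma$ yield
\[
\ddot c-a^*\ddot\varphi\le\Bigl(\frac{2\theta\gamma}M+\frac4Mb_M^2(1-b_M)\Bigr)\Sigma+\frac{48\Lambda+16+512/\theta}M\,b_M^2\Gamma\,.
\]
Since $M=600/\theta^2$, the right-hand side is at most $-\ddot s$ by~\eqref{eq:sdd}. Using $2\sqrt{\Sigma\Gamma}\le\Sigma+\Gamma$ instead, we obtain $|\ddot c|\le2\Gamma+68\gamma\Sigma/M\le-2\ddot\psi-34\ddot s/\theta$. Together with $0\le c\le\varphi\le\psi$ and $s\le2\theta\psi$ this gives the last part of~\eqref{eq:key}.

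\smallskip
\emph{Step 4. The operator.} Let $H(x,t)$ be the vector with the concave coordinates $x_it/(x_i+t)$. Define
\[
\Psi=\sum_k(c_k+s_k)p_k+\theta H\,,\qquad\Phi=(\Psi,t)\,,\qquad Eu=u\circ\Phi+\sum_ku(p_k,0)(\varphi_k-c_k)\,.
\]
Let $u\in\UU$ and $v=u(\cdot,0)$. On $\Omega$ the function $u$ is the infimum of the linear functions $\ell$ with $\ell\ge u$ on $\R_+^m$. Therefore $Eu$ is the infimum of the functions
\[
E_\ell=\ell\circ\Phi+\sum_kv(p_k)(\varphi_k-c_k)\,,
\]
and we show that each of them is concave. Write $v_k=v(p_k)$ and $\ell_k=\ell(p_k,0)$, so that $0\le v_k\le\ell_k$. By~\eqref{eq:key},
\begin{equation}\label{eq:Edd}
\ddot E_\ell\le\sum_k\bigl(v_k\ddot\varphi_k+(\ell_k-v_k)\ddot c_k+\ell_k\ddot s_k\bigr)\le\sum_k\bigl(v_k+a_k^*(\ell_k-v_k)\bigr)\ddot\varphi_k\,.
\end{equation}
Freeze the point $(x,t)\in\Omega$ at which~\eqref{eq:Edd} is evaluated. For $p\in\R_+^{m-1}\setminus\{0\}$ put
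\[
\alpha(p)=a\Bigl(e^{-3\Lambda}t\big/\min_{i:\,p_i>0}x_i\Bigr)\,,\qquad\tilde v(p)=\bigl(1-\alpha(p)\bigr)v(p)+\alpha(p)\,\ell(p,0)\,,
\]
and let $\tilde v(0)=0$. We have $\alpha(p+p')\ge\max\{\alpha(p),\alpha(p')\}$ and $\ell(\cdot,0)\ge v$. Hence $\tilde v$ is superadditive; it is also non-negative and homogeneous. The piecewise linear function
\[
\hat v(y)=\max\Bigl\{\sum_k\nu_k\tilde v(p_k):\ \nu_k\ge0,\ \sum_k\nu_kp_k\le y\Bigr\}
\]
belongs to the cone $\UU$ of $\R_+^{m-1}$, and $\hat v(p_k)=\tilde v(p_k)$ by superadditivity. So the last sum in~\eqref{eq:Edd} is the second derivative of $W'\hat v$, which is non-positive. Thus $E\UU\subset\UU$. Taking $u=0$ and a coordinate function for $\ell$, we also see that the components of $\Phi$ lie in $\UU$.

\smallskip
\emph{Step 5. Size and error.} Since $s_k\le2\theta\psi_k$ and $\psi_kp_k\le8\Lambda x$,
\[
\Psi+\sum_k(\varphi_k-c_k)p_k\le(1+16\theta\Lambda^2+\theta)x\le(1+17/\Lambda)x\,.
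\]
Condition (S2) follows from~\eqref{eq:key}, and (S3) is inherited from $W'$. As $c_k,s_k\le\psi_kb_M\le2^Mt$, we have
\[
\tfrac\theta2\min\{x_i,t\}\le\Psi_i\le(2^{M+1}\Lambda+1)\,t\,,
\]
which is (S4) with $J=\{m\}$ and size $C\Lambda^6$.

Now let $u\in\UU_1$. If $t\le\eps|x|$, we use $u\circ\Phi\ge\sum_kc_kv(p_k)$ to get
\[
Eu(x,t)\ge W'v(x)\ge v(x)-\eps|x|\ge u(x,t)-2\eps|x|\,.
\]
If $t\ge\eps|x|$, then $r_k\ge1/(8\Lambda^2)$ for all $k$, so $1-a(r_k)\le(8\Lambda^2+2)/M\le\eps$ by~\eqref{eq:a}. Hence $\Psi\ge(1-\eps)z$, where $z=\sum_k\varphi_k(x)p_k\le x$. Since $|\cdot|\in\UU_1$, we have $|z|\ge(1-\eps)|x|$, and again
\[
Eu(x,t)\ge u\bigl((1-\eps)z,t\bigr)\ge u(x,t)-2\eps|x|\,.
\]
Remark~\ref{rem:norm} completes the proof.
\end{proof}

\begin{prop}\label{prop:comp}
If $W_i$ is a $J_i$-scheme of size $\Lambda$ and error $\eps$ $(i=1,2)$, then $W_1W_2$ is a $(J_1\cup J_2)$-scheme of size $2\Lambda^2$ and error $2\eps$.
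\end{prop}

\begin{proof}
With the data of $W_i$ marked by the superscript $i$, we have
\[
W_1W_2u=u\circ\Phi^2\circ\Phi^1+\sum_lu(p_l^2)\,\varphi_l^2\circ\Phi^1+\sum_k\Bigl(u\bigl(\Phi^2(p_k^1)\bigr)+\sum_lu\bigl(\varphi_l^2(p_k^1)p_l^2\bigr)\Bigr)\varphi_k^1\,.
\]
We discard the nodes equal to $0$. Condition (S1) and the error bound hold because $W_1$ is positive and $W_iu\le u$ on $\UU$. For (S2), use the majorants $\psi_l^2\circ\Phi^1$ in the first sum, recalling that $\Phi^1(x)\le x$. In the second sum use $\psi_k^1$, since the nodes there do not exceed $p_k^1$.

There are at most $2\Lambda^2$ nodes. Let $p=p_k^1$ and $\Phi^2(p)\ne0$. By (S4), $p_j>0$ for all $j\in J_2$, so every non-zero coordinate of $\Phi^2(p)$ lies between $e^{-2\Lambda}\max_ip_i$ and $\max_ip_i$. This gives (S3). Finally, the lower bounds in (S4) compose, and the upper bound for $\Phi^2\circ\Phi^1$ follows from $\Phi^2\circ\Phi^1\le\Phi^1$ and $\Phi^2\circ\Phi^1\le\Phi^2$.
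\end{proof}

\begin{prop}\label{prop:disc}
If there is a $\{1,\dots,m\}$-scheme $W$ of size $\Lambda$ and error $\eps$, where $m\ge2$, then there is a discrete scheme of size $\Lambda^C$ and error $C\eps$.
\end{prop}

\begin{proof}
By (S4), $\Phi$ maps $\Omega$ into the convex cone $D=\{y\in\Omega:y_i\le e^{2\Lambda}y_j\text{ for all }i,j\}$. Put $h=\Lambda^{-3}$ and $\eta=\Lambda^{-4m-3}$. Let $\zeta$ be a smooth probability density on $\R^{m-1}$, supported in $[-h,0]^{m-1}$, whose derivatives of order at most two are bounded by $Ch^{-m-1}$. For $u\in\UU$ define
\[
\bar u(y)=\int u(e^{s_1}y_1,\dots,e^{s_{m-1}}y_{m-1},y_m)\,\zeta(s)\dd s\,.
\]
Then $\bar u\in\UU$ and $(1-h)u\le\bar u\le u$. Write $p(s)=(e^{s_1},\dots,e^{s_{m-1}},1)$, and for $y=y_mp(z)\in\Omega$ put $\beta_s(y)=y_m\zeta(s-z)$. A change of variables gives
\[
\bar u(y)=\int_{[-3\Lambda,3\Lambda]^{m-1}}u\bigl(p(s)\bigr)\beta_s(y)\dd s\,,\quad y\in D\,.
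\]
Divide this domain of integration into cubes $Q$ of side $\eta$. Let $p_Q$ be the value of $p(s)$ at the upper corner of $Q$, and set
\[
\beta_Q=\int_Q\beta_s\dd s\,,\qquad g_Q(y)=\Bigl(\sum_ip_{Q,i}/y_i\Bigr)^{-1}.
\]
Then $g_Q\in\UU$ and $g_Q(y)p_Q\le y$.

We claim that $\beta_s\preceq Ch^{-m-1}g_Q$ for $s\in Q$. Indeed, in the variables $y_i/p_{Q,i}$ and on the section $y_m=1$, the function $\beta_s$ is supported in a fixed compact subset of the open orthant. There $g_Q$ becomes a fixed positive function with negative definite Hessian, and the claim follows from the bounds on $\zeta$.

For $s\in Q$ we have $0\le u(p_Q)-u(p(s))\le\eta u(p_Q)$. Hence, with $\delta=Ch^{-m-1}\eta^m$,
\begin{equation}\label{eq:Riemann}
\sum_Qu(p_Q)\,\beta_Q\circ\Phi-\bar u\circ\Phi\preceq\delta\sum_Qu(p_Q)\,g_Q\circ\Phi\,.
\end{equation}
Approximate $\beta_Q(\cdot,1)$ by a polynomial in the $\CC^2$ norm on the compact set $D\cap\{y_m=1\}$, and let $\tilde\beta_Q$ be the homogeneous extension of this polynomial. If the approximation is close enough, then $\delta g_Q\pm(\tilde\beta_Q-\beta_Q)$ are non-negative and concave on $D$ and have non-negative partial derivatives there. By the chain rule,
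\begin{equation}\label{eq:rat}
(\tilde\beta_Q-\beta_Q)\circ\Phi\preceq\delta\,g_Q\circ\Phi\,.
\end{equation}
Now define
\[
\widetilde Wu=\sum_Qu(p_Q)\,(\tilde\beta_Q+2\delta g_Q)\circ\Phi+\sum_ku(p_k)(\varphi_k+h\psi_k)\,.
\]
Its coefficients are non-negative and rational. By \eqref{eq:Riemann}, \eqref{eq:rat} and $0\le u-\bar u\le hu$, we have $\widetilde Wu=W\bar u+F+G$, where
\[
F\preceq G=2\delta\sum_Qu(p_Q)\,g_Q\circ\Phi+h\sum_ku(p_k)\psi_k\,.
\]
Thus $\widetilde Wu\in\UU$. There are $(6\Lambda/\eta)^{m-1}$ cubes, so
\[
G\le\bigl(2\delta(6\Lambda/\eta)^{m-1}+h\Lambda^2\bigr)u\le Cu/\Lambda\,.
\]
It follows that $(1-h)Wu\le\widetilde Wu\le(1+C/\Lambda)u$. Conditions (S2) and (S3) hold with size $\Lambda^C$, the majorants being $(Ch^{-m-1}+3\delta)\,g_Q\circ\Phi$ and $2\psi_k$. It remains to apply Remark~\ref{rem:norm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:scheme}]
For $m=1$ take $Wu(x)=u(1)x$. Suppose that the theorem holds for $m-1$. Proposition~\ref{prop:facet} and a permutation of the coordinates give a $\{j\}$-scheme for each $j$. By Proposition~\ref{prop:comp} their product is a $\{1,\dots,m\}$-scheme, and Proposition~\ref{prop:disc} turns it into a discrete one. In the process the error is multiplied by a constant and the size remains bounded by a power of $1/\eps$. Replacing $\eps$ by $\eps/C$ finishes the induction.
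\end{proof}

\section{Bernstein type operators on a simplex}\label{sec3}

Let $m=d+1$. We identify functions on $\Delta$ with their homogeneous extensions to $\R_+^m$.

\begin{proof}[Proof of Theorem~\ref{th:main}, the existence part]
By affine invariance we may take $K=\Delta$. Let $Wu=\sum_ku(p_k)\varphi_k$ be a discrete scheme of error $\eps$, rescaled so that $p_k\in\Delta$. Put
\begin{equation}\label{eq:L}
Lf(x)=\sum_kf(p_k)\varphi_k(x)+\sum_{i=1}^mf(e_i)\Bigl(x_i-\sum_k\varphi_k(x)p_{k,i}\Bigr).
\end{equation}
By (S1) all coefficients are non-negative. Moreover,
\[
Lf=\Pi f-W(\Pi f-f)\,.
\]
Hence $L$ fixes affine functions. If $f$ is convex, then $\Pi f-f\in\UU$, so $Lf$ is convex. For $q(x)=\|x\|^2$ the function $u=\frac12(\Pi q-q)=\frac12\bigl(|x|-\|x\|^2/|x|\bigr)$ has partial derivatives at most $1$, so it belongs to $\UU_1$. Therefore
\[
V(L)=2\max_\Delta(u-Wu)\le2\eps\,.
\]
By Theorem~\ref{th:scheme} this is achieved with at most $\eps^{-A}+m$ nodes. This proves the estimate $V(L)\le CN^{-c}$ (for small $N$ take $L=\Pi$) and the implication (i)$\Rightarrow$(ii).
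\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:grid}]
We begin with the upper bound in (i), where we may assume that $n$ is large. Put $\Lambda=\lfloor\frac12\log n\rfloor$ and $h=\Lambda^{-3}$. Take a discrete scheme $W$ of size $\Lambda$ and error $\Lambda^{-1/A}$, with $p_k\in\Delta$. The non-zero coordinates of $p_k$ are at least $e^{-\Lambda}/m\ge1/(hn)$. Rounding them up or down, we find Bernstein nodes $p_k'$ with $(1-h)p_k\le p_k'\le(1+h)p_k$. Then $|u(p_k')-u(p_k)|\le2hu(p_k')$ for $u\in\UU$. Let
\[
\widetilde Wu=\sum_ku(p_k')(\varphi_k+2h\psi_k)\,.
\]
By (S2) we have $\widetilde Wu-Wu\in\UU$ and $\widetilde Wu\le(1+8/\Lambda)u$. Formula~\eqref{eq:L} applied to $\widetilde W/(1+8/\Lambda)$ gives $V_n\le2\Lambda^{-1/A}+16/\Lambda$.

For the lower bound we restrict $L$ to the face spanned by $e_1,e_2,e_3$ and write $V=V(L)$. For $x\in\R_+^3\setminus\{0\}$ let $P(x)=\mu_{x/|x|}\{y_3>0\}$. For $i=1,2$ the concave function $\min\{y_i,ny_3\}$ agrees at the nodes with $y_i\mathbf 1_{\{y_3>0\}}$. Its image $U_i$ under $L$ belongs to $\UU$, so it is non-decreasing in each variable. By the Cauchy--Schwarz inequality,
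\[
|U_i(x)-x_iP(x)|\le|x|\sqrt V\,.
\]
For $0<t\le1$ the inequalities $U_1(1,2,t)\ge U_1(1,1,t)$ and $U_2(2,2,t)\ge U_2(1,2,t)$ now give
\[
P(1,1,t/2)=P(2,2,t)\ge P(1,2,t)-5\sqrt V\ge P(1,1,t)-12\sqrt V\,.
\]
Markov's inequality yields $P(1,1,1)\ge1-3\sqrt V$ and $P(1,1,t)\le nt/2$. With $j=\lceil\log_2n\rceil$ we obtain $\frac12\ge P(1,1,2^{-j})\ge1-(3+12j)\sqrt V$. Hence $V\ge(6+24j)^{-2}$.

To prove (ii), take distinct indices $i,j,k$ and $u=\min\{y_i,y_j\}$. The function $Lu$ is concave and vanishes on the facets $\{x_i=0\}$ and $\{x_j=0\}$. These contain all edges issuing from $e_k$, so the differential of $Lu$ at $e_k$ is zero. Concavity gives $Lu\le0$, that is, $y_iy_j=0$ almost everywhere with respect to each $\mu_x$. As $i,j$ were arbitrary, $\mu_x$ is concentrated on the vertices, and $L=\Pi$.
\end{proof}

\section{Preservation of convexity --- a general convex body}\label{sec4}

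We now prove the implication (ii)$\Rightarrow$(i) of Theorem~\ref{th:main}. We use two simple facts.

\begin{lem}\label{lem:two}
Let $L$ be a positive operator on $\CC(K)$ fixing affine functions.
\begin{enumerate}[\upshape(i)]
\item If $L$ is admissible and $S$ is the convex hull of finitely many extreme points of $K$, then $\mu_x(S)=1$ for all $x\in S$.
\item Let $L$ have finite rank, let $S\subset K$ be a polytope with $\mu_x(S)=1$ for all $x\in S$, and let $t$ be an affine function, $t\ge0$ on $S$. Then the measures
\[
\dd\pi_x(y)=\frac{t(y)}{t(x)}\dd\mu_x(y)\,,\quad x\in S,\ t(x)>0\,,
\]
lie in a set of probability measures on $S\cap\{t>0\}$ which is compact in the total variation norm.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), apply $L$ to the distance from $S$. The result is convex and vanishes at the vertices of $S$, hence on $S$. For (ii), note that the $\pi_x$ are probability measures on $S\cap\{t>0\}$ belonging to a finite-dimensional space of measures.
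\end{proof}

Suppose that $K$ is not a simplex. Then it has a minimal affinely dependent set $Z$ of extreme points. The dependence
\begin{equation}\label{eq:circuit}
\sum_{z\in Z}\gamma_zz=0\,,\qquad\sum_{z\in Z}\gamma_z=0
\end{equation}
is unique up to a factor, and all $\gamma_z\ne0$. Let $Z^+$ and $Z^-$ consist of the points with positive and negative coefficients, respectively. Since the points are extreme, each of these sets has at least two elements.

\begin{prop}\label{prop:no}
If $K$ is not a simplex, then there are $u\in\CC(K)$ and $x_0\in K$ such that $u(x_0)>0$ and $Lu(x_0)\le0$ for every admissible operator $L$ of finite rank.
\end{prop}

\begin{proof}
Choose distinct $a,a'\in Z^+$ and distinct $b,b'\in Z^-$. Let $y_z$ be the barycentric coordinates of the simplex $S=\conv(Z\setminus\{a'\})$, extended to affine functions on $\R^d$. Put $t=y_a$ and $F=S\cap\{t=0\}$. For $z\in Z^-$ let
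\[
\xi_z=y_z/|\gamma_z|\,,\qquad S_z=\bigl\{x\in S:\xi_z(x)\le\xi_{z'}(x)\text{ for all }z'\in Z^-\bigr\}\,.
\]
If $x\in S_b$, then adding $\xi_b(x)$ times~\eqref{eq:circuit} to the barycentric representation of $x$ shows that $x\in\conv(Z\setminus\{b\})$. On the latter set $\xi_b\le\xi_{b'}$, because $\xi_b(a')=\xi_{b'}(a')$ and $\xi_b$ vanishes at its other vertices. By Lemma~\ref{lem:two}(i),
\begin{equation}\label{eq:support}
\mu_x\bigl(S\cap\{\xi_b\le\xi_{b'}\}\bigr)=1\ \ (x\in S_b)\,,\qquad\mu_x\bigl(S\cap\{\xi_b\ge\xi_{b'}\}\bigr)=1\ \ (x\in S_{b'})\,.
\end{equation}

Fix $x_0\in S_b\setminus F$ with $\xi_b(x_0)<\xi_{b'}(x_0)$, and $x_1\in S_{b'}\setminus F$. Fix also points $z_0\in S_b$ and $z_1\in S_{b'}$ in the relative interior of $F$. For $i=0,1$ let $x_i^s=z_i+s(x_i-z_i)$. By Lemma~\ref{lem:two}(ii), the measures $\pi_{x_i^s}$ converge in total variation, along a sequence $s\downarrow0$, to a probability measure $\pi^i$ on $S\setminus F$.

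For $c>0$ let $f=(t-c\xi_b)_+$ and $f'=(t-c\xi_{b'})_+$. The function $Lf$ is convex and vanishes on $F$. Given $y\in S\setminus F$, every $y'\in S\setminus F$ close enough to $z_i$ is a convex combination of $y$ and a point of $F$. Hence $Lf(y')/t(y')\le Lf(y)/t(y)$. It follows that
\[
\int\frac ft\dd\pi^i=\lim_{s\downarrow0}\frac{Lf(x_i^s)}{t(x_i^s)}=\inf_{y\in S\setminus F}\frac{Lf(y)}{t(y)}\,,
\]
which does not depend on $i$. The same holds for $f'$. Thus $(f-f')/t$ has equal integrals with respect to $\pi^0$ and $\pi^1$. By~\eqref{eq:support} this function is non-negative $\pi^0$-a.e.\ and non-positive $\pi^1$-a.e. So $f=f'$ $\pi^0$-a.e. Letting $c\to0$, we get $\xi_b=\xi_{b'}$ $\pi^0$-a.e.

Now take the concave function $u=\min\{t,\xi_{b'}-\xi_b\}$. Then $u(x_0)>0$. By~\eqref{eq:support} we have $Lu(z_0)=0$, and $0\le u/t\le1$ almost everywhere with respect to each $\pi_{x_0^s}$. Since $Lu$ is concave,
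\[
Lu(x_0)\le\frac{Lu(x_0^s)}s=t(x_0)\int\frac ut\dd\pi_{x_0^s}\longrightarrow t(x_0)\int\frac ut\dd\pi^0=0\,.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{th:main}.

\section{The problem of Ra\c{s}a in several variables}\label{sec5}

\begin{proof}[Proof of Theorem~\ref{th:BS}{\upshape(i)}]
Let $x$ be a non-extreme point, $v$ an extreme point and $w\perp x-v$. Let $\nu$ be the image of $\mu_x-\delta_v$ under $y\mapsto\frac12\langle w,y\rangle$. Its mass and first moment vanish, so the second moment of $\nu*\nu$ vanishes too. If $g''$ is bounded, then the functions $Cs^2\pm g(s)$ are convex for large $C$, and~\eqref{eq:Rasa} gives $\int g\dd(\nu*\nu)=0$. Hence $\hat\nu^2=0$ and $\nu=0$. Thus $\mu_x$ is concentrated on the line through $x$ and $v$. As $d\ge2$, two of these lines are different, and $\mu_x=\delta_x$.
\end{proof}

The next argument uses a convexity condition on the standard deviation. Conditions of this kind are known for diffusions~\cite{JT}.

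\begin{proof}[Proof of Theorem~\ref{th:BS}{\upshape(ii)}]
Suppose that $T$ has finite rank and infinitely many $B_n$ preserve convexity. The measures $\delta_v$ at the extreme points are linearly independent, so $K$ is a polytope. Let $S$ be a two-dimensional face of $K$. Choose affine coordinates $(\theta,t)$ in its plane so that $[0,1]^2\subset S\subset\{t\ge0\}$.

For an affine function $w$ let $\sigma_w(x)$ be its standard deviation with respect to $\mu_x$. If $w(x)=0$, then the central limit theorem gives $\sqrt n\,(B_n|w|)(x)\to\sqrt{2/\pi}\,\sigma_w(x)$. Hence $\sigma_w$ is convex on $\{w=0\}$. On the other hand, $\sigma_t(x)^2=t(x)\int t\dd\pi_x-t(x)^2$ when $t(x)>0$. By Lemma~\ref{lem:two}(ii) there are $c,C>0$ with
\[
ct-t^2\le\sigma_t^2\le Ct\quad\text{on }S\,.
\]
Take $w=t-s\theta$ with small $s>0$. Then $|\sigma_w-\sigma_t|=O(s)$ on $S$. Convexity of $\sigma_w$ on the segment from $(0,0)$ to $(1,s)$ gives, for $0<\delta<1$,
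\[
\sqrt{cs\delta-s^2\delta^2}\le\sigma_t(\delta,s\delta)\le\delta\sqrt{Cs}+O(s)\,.
\]
Dividing by $\sqrt s$ and letting $s\to0$, we obtain $c\le C\delta$. This is false for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:BS}{\upshape(iii)}]
If $K$ is not a simplex, take $Z^\pm$ as in Section~\ref{sec4}. By the uniqueness of~\eqref{eq:circuit}, the sets $\conv Z^+$ and $\conv Z^-$ meet in exactly one point $x$, and this point is not extreme. If $T=B_1$ preserves convexity, then $\mu_x=\delta_x$ by Lemma~\ref{lem:two}(i).

Now let $K=\Delta$ and $\kappa=\frac1{10}$. Let $\xi$ be uniformly distributed in the Euclidean unit ball of $\R^{d+1}$, and define
\[
Tf(x)=\E f\Bigl(x+\sum_i\xi_i\,v_i(x)\Bigr)\,,\qquad v_i(x)=\kappa x_i^2(e_i-x)\,.
\]
The $j$-th coordinate of the random point is $x_j\bigl(1+\kappa\xi_jx_j-\kappa\sum_i\xi_ix_i^2\bigr)\ge0$, so the point lies in $\Delta$. Its mean is $x$, and it is deterministic only when $x$ is a vertex.

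We have $B_nf(x)=\E f(X)$ with $X=x+\sum_i\bar\xi_iv_i(x)$, where $\bar\xi$ is the mean of $n$ independent copies $\xi^{(l)}$ of $\xi$. Integration by parts in each $\xi^{(l)}$ gives the Stein type identity
\[
\E\bar\xi_i\,g(\bar\xi)=\E\tau\,\partial_ig(\bar\xi)\,,\qquad\tau=\frac1{2n^2}\sum_{l=1}^n\bigl(1-\|\xi^{(l)}\|^2\bigr)\in\bigl[0,\tfrac12\bigr]\,,
\]
for smooth $g$. It suffices to consider a smooth convex $f$. Let $\langle\cdot,\cdot\rangle_f$ be the positive semidefinite form $f''(X)$, and $\|\cdot\|_f$ its seminorm. By the identity above, the second derivative of $B_nf$ along a line in $\Delta$ equals
\begin{equation}\label{eq:Bdd}
\E\Bigl(\|\dot X\|_f^2+\sum_i\bar\xi_i\,f'(X)\ddot v_i\Bigr)=\E\Bigl(\|\dot X\|_f^2+\tau\sum_i\langle v_i,\ddot v_i\rangle_f\Bigr).
\end{equation}
Put $Y_i=x_i\dot x_i(e_i-x)$ and $R^2=\sum_i\|Y_i\|_f^2$. Direct differentiation gives
\[
\langle v_i,\ddot v_i\rangle_f=\kappa^2\bigl(2\|Y_i\|_f^2-4x_i^2\langle Y_i,\dot x\rangle_f\bigr)\ge\kappa^2\bigl(\|Y_i\|_f^2-4x_i^4\|\dot x\|_f^2\bigr)
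\]
and
\[
\dot X=\Bigl(1-\kappa\sum_i\bar\xi_ix_i^2\Bigr)\dot x+2\kappa\sum_i\bar\xi_iY_i\,.
\]
Since $\|\bar\xi\|\le1$, the last formula implies $(1-\kappa)\|\dot x\|_f\le\|\dot X\|_f+2\kappa R$, whence $\|\dot x\|_f^2\le3\|\dot X\|_f^2+R^2/10$. Therefore
\[
\sum_i\langle v_i,\ddot v_i\rangle_f\ge\kappa^2\bigl(R^2-4\|\dot x\|_f^2\bigr)\ge-12\kappa^2\|\dot X\|_f^2\,.
\]
As $12\kappa^2\tau<1$, the expression~\eqref{eq:Bdd} is non-negative. So $B_nf$ is convex for every $n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abel}
U.~Abel.
\newblock An inequality involving Bernstein polynomials and convex functions.
\newblock {\em J. Approx. Theory}, 222:1--7, 2017.

\bibitem{ACJ}
A.~Alfonsi, J.~Corbetta, and B.~Jourdain.
\newblock Sampling of probability measures in the convex order by Wasserstein projection.
\newblock {\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 56:1706--1729, 2020.

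\bibitem{ACLR}
F.~Altomare, M.~Cappelletti Montano, V.~Leonessa, and I.~Ra\c{s}a.
\newblock {\em Markov operators, positive semigroups and approximation processes}.
\newblock De Gruyter, Berlin, 2014.

\bibitem{ACLR2}
F.~Altomare, M.~Cappelletti Montano, V.~Leonessa, and I.~Ra\c{s}a.
\newblock A generalization of Kantorovich operators for convex compact subsets.
\newblock {\em Banach J. Math. Anal.}, 11:591--614, 2017.

\bibitem{ALR}
F.~Altomare, V.~Leonessa, and I.~Ra\c{s}a.
\newblock On Bernstein--Schnabl operators on the unit interval.
\newblock {\em Z. Anal. Anwend.}, 27:353--379, 2008.

\bibitem{BPS}
A.~Bondarenko, A.~Prymak, and I.~Shevchuk.
\newblock Convex polynomial approximation on the unit ball.
\newblock arXiv:2611.21329, 2026.

\bibitem{CF}
J.~M. Carnicer and M.~S. Floater.
\newblock Piecewise linear interpolants to Lagrange and Hermite convex scattered data.
\newblock {\em Numer. Algorithms}, 13:345--364, 1996.

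\bibitem{CD}
G.~Chang and P.~J. Davis.
\newblock The convexity of Bernstein polynomials over triangles.
\newblock {\em J. Approx. Theory}, 40:11--28, 1984.

\bibitem{DM}
W.~Dahmen and C.~A. Micchelli.
\newblock Convexity of multivariate Bernstein polynomials and box spline surfaces.
\newblock {\em Studia Sci. Math. Hungar.}, 23:265--287, 1988.

\bibitem{JT}
S.~Janson and J.~Tysk.
\newblock Preservation of convexity of solutions to parabolic equations.
\newblock {\em J. Differential Equations}, 206:182--226, 2004.

\bibitem{KR}
A.~Komisarski and T.~Rajba.
\newblock Muirhead inequality for convex orders and a problem of I.~Ra\c{s}a on Bernstein polynomials.
\newblock {\em J. Math. Anal. Appl.}, 458:821--830, 2018.

\bibitem{MRW}
J.~Mrowiec, T.~Rajba, and S.~W\k{a}sowicz.
\newblock A solution to the problem of Ra\c{s}a connected with Bernstein polynomials.
\newblock {\em J. Math. Anal. Appl.}, 446:864--878, 2017.

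\bibitem{PW}
G.~Pag\`es and B.~Wilbertz.
\newblock Intrinsic stationarity for vector quantization: foundation of dual quantization.
\newblock {\em SIAM J. Numer. Anal.}, 50:747--780, 2012.

\bibitem{Roc}
R.~T. Rockafellar.
\newblock {\em Convex analysis}.
\newblock Princeton University Press, Princeton, 1970.

\bibitem{Sau}
T.~Sauer.
\newblock Multivariate Bernstein polynomials and convexity.
\newblock {\em Comput. Aided Geom. Design}, 8:465--478, 1991.

\bibitem{Shv}
A.~S. Shvedov.
\newblock Coconvex approximation of functions of several variables by polynomials.
\newblock {\em Math. USSR-Sb.}, 43:515--526, 1982.

\bibitem{VZ}
L.~Vesel\'y and L.~Zaj\'{\i}\v{c}ek.
\newblock Delta-convex mappings between Banach spaces and applications.
\newblock {\em Dissertationes Math.}, 289, 1989.

\end{thebibliography}

\end{document}
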